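\documentclass[12pt]{article}

\usepackage{amssymb, amsthm, amsmath, mathrsfs}
\usepackage{parskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Exa}[Theorem]{Example}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\exc}{\mathrm{ex}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lin}{\mathcal{L}}

\title{Torsion-freeness for free unitary quantum groups by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent Y.~Arano and K.~De Commer proved that the dual of every free unitary quantum group is strongly torsion-free, and in particular torsion-free in the sense of R.~Meyer. We give a short proof of this theorem, based on counting the summands of the inner product of a cofinite fusion module. The argument treats all free unitary quantum groups at once. It needs no dimension function, no classification of graphs and no permanence theorem for free products.\end{abstract}

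\section*{Introduction}

In his work on the Baum--Connes conjecture, R.~Meyer \cite{Mey08} calls a discrete quantum group torsion-free when, up to equivariant Morita equivalence, its compact dual has only trivial actions on finite-dimensional C$^*$-algebras. C.~Voigt \cite{Voi11} established this property for the dual of quantum $SU(2)$. The case of the free unitary quantum groups $A_u(Q)$ of \cite{VDW96} was settled by Y.~Arano and K.~De Commer \cite{ADC19}. They proved the stronger statement that the fusion ring of $A_u(Q)$ has no non-zero connected cofinite based module other than itself, a property which they named \emph{strong} torsion-freeness.

Their proof has three stages \cite[Proposition 1.23, Theorems 1.24 and 1.25]{ADC19}. The fusion ring $A(1)$ of $SU(2)$ is treated first, by inspecting the graphs of norm $2$ and their Perron--Frobenius eigenvectors. Next comes the fusion ring $A(2)$ belonging to a positive matrix $Q$, by way of an auxiliary $A(1)$-module and a case analysis of the fusion graph. Arbitrary $Q$ are then reached through a permanence theorem for free products. They also indicate a variant in which the second stage is deduced from the other two by means of divisible subrings. The third stage was later extended to factors with torsion by A.~Freslon and R.~Mart\'os \cite{FM17}. We do not know of an earlier proof avoiding the first or the third stage.

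Here we replace all three stages by one counting argument. To see the idea, consider $A(2)$, whose basis consists of the words in two letters $u,\overline{u}$. As a word $w$ has at most one first letter, $u\otimes w$ and $\overline{u}\otimes w$ together have at most three summands, and only two if $w$ is empty. Let $b$ be a basis element of a connected cofinite module. By adding up this count over the finitely many words which stabilize $b$, we show that $u\otimes b$ and $\overline{u}\otimes b$ also have at most three summands in total, and only two for a suitable $b$. This leaves no room for a non-standard module.

The framework is that of \cite{ADC19}, as is the plan of growing the module inductively from a minimal basis element. Our counting function is subadditive in the sense familiar from Vinberg's characterization of Dynkin diagrams \cite{HPR80}. We borrow from that setting the observation that such functions are concave along paths, but none of its classification results. What we believe to be new is the choice of the function, and the resulting proof of Proposition \ref{PropCount}. The only facts about $A_u(Q)$ which we quote are those determining its fusion rules \cite{Ban97,Wan95,Wan02}.

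There are two sections. The \emph{first section} contains the counting argument, for a class of fusion rings having a basis of words. The \emph{second section} passes from fusion modules to coactions, and applies the result to $A_u(Q)$ for every invertible $Q$.

\section{Torsion-free fusion rings of words}

Write $\Z_X$ for the free abelian group on a set $X$. For $x,y\in\Z_X$, the notation $x\leq y$ refers to the coefficientwise order, and $\#x$ denotes the sum of the coefficients of $x$. Thus an element $x\geq 0$ has $\#x$ \emph{summands}, counted with multiplicity.

A \emph{based ring} is a ring $(\Z_I,\otimes)$ with unit $\Unit\in I$ and non-negative structure constants, together with an anti-multiplicative involution $x\mapsto\overline{x}$ preserving $I$, such that $\Unit$ has multiplicity $\delta_{v,w}$ in $\overline{v}\otimes w$ for $v,w\in I$. The fusion rings of \cite{ADC19} are the based rings admitting a dimension function. The latter will play no role.

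\begin{Def}[\cite{ADC19}] A \emph{based module} over $\Z_I$ is a unital left module $\Z_J$ whose structure constants, given by $w\otimes b=\sum_{c\in J} N_{wb}^c\,c$, satisfy
\[N_{wb}^c=N_{\overline{w}c}^b\in\N,\qquad w\in I,\ b,c\in J.\]
It is \emph{cofinite} (resp.\ \emph{connected}) if the set $\{w\in I\mid c\leq w\otimes b\}$ is finite (resp.\ non-empty) for all $b,c\in J$. The ring $\Z_I$ is \emph{torsion-free} if each non-zero connected cofinite based module $\Z_J$ is \emph{standard}, meaning that $w\mapsto w\otimes e$ is a bijection $I\rightarrow J$ for some $e\in J$.
\end{Def}

A cofinite based module carries the $\Z_I$-valued bilinear form given on $J$ by $\langle b,c\rangle=\sum_{w\in I}N_{wc}^b\,w$. We have
\begin{equation}\label{EqForm}\langle v\otimes b,c\rangle=v\otimes\langle b,c\rangle,\qquad \Unit\leq\langle b,b\rangle,\qquad v\in I,\ b,c\in J.\end{equation}
Indeed, the coefficient of $w$ on either side of the first identity is the multiplicity of $b$ in $\overline{v}\otimes w\otimes c$. Note that $v\otimes b$ is never zero, since $v\leq\langle v\otimes b,b\rangle$.

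Let $G$ be a group, and $S$ a set of \emph{letters} with an involution $s\mapsto\overline{s}$. Let $W$ be the free product of $G$ with the free monoid on $S$. Its elements are the \emph{words}
\[w=g_0s_1g_1\cdots s_ng_n,\qquad g_i\in G,\ s_i\in S.\]
This expression is unique, and we call $n$ the \emph{length} of $w$. We put $\overline{w}=g_n^{-1}\overline{s}_n\cdots\overline{s}_1g_0^{-1}$.

\begin{Def} A based ring $\Z_W$ with this involution is a \emph{word ring} over $(G,S)$ if, for $g\in G$, $s\in S$ and $v,w\in W$, one has $g\otimes w=gw$, $w\otimes g=wg$ and
\begin{equation}\label{EqRule} vs\otimes w=\begin{cases} vsw+v\otimes w' &\text{if } w=\overline{s}w' \text{ with } w'\in W,\\ vsw&\text{otherwise.}\end{cases}\end{equation}
\end{Def}

\begin{Exa} Let $G$ be trivial. For $S=\{s\}$, the rule \eqref{EqRule} is the Clebsch--Gordan rule, and we get the fusion ring $A(1)$ of $SU(2)$. For $S=\{u,\overline{u}\}$ with $u\neq\overline{u}$, it is the recursive form of the rule
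\[v\otimes w=\sum_{v=xz,\ w=\overline{z}y}xy\]
of \cite{Ban97}, which defines $A(2)$.
\end{Exa}

\begin{Exa}\label{ExaFree} The free product of a family of based rings has as its basis the $\otimes$-products of non-unit basis elements of the factors, consecutive ones lying in different factors. The free product of a group ring $\Z_G$ with copies of $A(1)$ and $A(2)$ is a word ring over $(G,S)$, with $S$ the disjoint union of the alphabets. To see this, identify a word with the $\otimes$-product of its maximal subwords from single factors. The rules involving $g$ are then clear, and so is \eqref{EqRule} unless $w$ starts in the factor containing $s$. In that case, apply the rule of this factor to the two subwords which meet.
\end{Exa}

Fix a word ring $\Z_W$. The rules show that $vw\leq v\otimes w$ for all words $v,w$, and that $\#(p\otimes w)\leq 2$ if $p$ has length one. More precisely, for $p$ in the set
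\[P=\{sg\mid s\in S,\ g\in G\}\]
we have
\begin{equation}\label{EqStep} p\otimes w=\begin{cases} pw+w'&\text{if } w=\overline{p}w' \text{ with } w'\in W,\\ pw&\text{otherwise.}\end{cases}\end{equation}
The first case occurs for exactly one $p\in P$ if $w\notin G$, and for none if $w\in G$. (For $A(2)$ itself, $P$ is just $\{u,\overline{u}\}$.) Define the \emph{excess} of a basis element $x$ of $\Z_W$, or of any cofinite based module, by
\[\exc(x)=\sum_{p\in P}\bigl(\#(p\otimes x)-1\bigr)\in\N\cup\{\infty\}.\]
Then we have just seen that
\begin{equation}\label{EqExcess}\exc(w)\leq 1\quad\text{for all } w\in W,\qquad \exc(\Unit)=0.\end{equation}

We want to transfer \eqref{EqExcess} to a non-zero connected cofinite based module $\Z_J$, which we fix for the rest of this section. Choose $o\in J$, and let the \emph{height} $h(a)\in\N$ of $a\in J$ be the greatest length of a summand of $\langle a,o\rangle$. If $p$ has length one, then
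\begin{equation}\label{EqUp} p\otimes a \text{ has a summand } c \text{ with } h(c)>h(a),\end{equation}
because $w\leq\langle a,o\rangle$ implies $pw\leq\langle p\otimes a,o\rangle$.

Call a linear map $f:\Z_J\rightarrow\Z$ \emph{subadditive} if $f(a)>0$ and $f(p\otimes a)\leq 2f(a)$ for all $a\in J$ and all words $p$ of length one.

\begin{Lem}\label{LemSub} Let $f$ be subadditive, and let $c$ be a summand of $p\otimes b$, where $b\in J$ and $p$ has length one. Then $f(c)\geq\frac12 f(b)$. If $h(c)\geq h(b)$, then even $f(c)\geq f(b)$.
\end{Lem}

\begin{proof} The first inequality follows from $b\leq\overline{p}\otimes c$.

Suppose that $h(c)\geq h(b)$. Put $b_0=b$ and $b_1=c$, and let $p_n$ be $p$ for even $n$ and $\overline{p}$ for odd $n$. For $n\geq 1$, choose by \eqref{EqUp} a summand $b_{n+1}$ of $p_n\otimes b_n$ with $h(b_{n+1})>h(b_n)$. Then $b_{n-1}$ is also a summand of $p_n\otimes b_n$, and it differs from $b_{n+1}$ as its height is smaller. Hence
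\[f(b_{n-1})+f(b_{n+1})\leq f(p_n\otimes b_n)\leq 2f(b_n),\qquad n\geq 1.\]
An infinite concave sequence of positive numbers is non-decreasing, so $f(b_1)\geq f(b_0)$.
\end{proof}

\begin{Prop}\label{PropCount} Every $b\in J$ satisfies $\exc(b)\leq 1$. If $b$ has minimal height, then $\exc(b)=0$.
\end{Prop}

\begin{proof} Put $f(x)=\#\langle x,b\rangle$ and $m=f(b)$. By connectedness and \eqref{EqForm}, the map $f$ is subadditive. Add up \eqref{EqExcess} over the $m$ summands of $\langle b,b\rangle$. Since one of them is $\Unit$, and since $p\otimes\langle b,b\rangle=\langle p\otimes b,b\rangle$, we obtain
\begin{equation}\label{EqCount}\sum_{p\in P}\bigl(f(p\otimes b)-m\bigr)<m.\end{equation}
By \eqref{EqUp} and Lemma \ref{LemSub}, the value of $f$ is at least $m$ on one summand of $p\otimes b$, and at least $m/2$ on each of the other $\#(p\otimes b)-1$ summands. So \eqref{EqCount} gives $\exc(b)\cdot m/2<m$, that is, $\exc(b)\leq1$.

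If $b$ has minimal height, the lemma allows us to replace $m/2$ by $m$, and we get $\exc(b)=0$.
\end{proof}

\begin{Theorem}\label{TheoWord} If the group $G$ is torsion-free, then so is any word ring over $(G,S)$.
\end{Theorem}

\begin{proof} With $\Z_J$ as above, take $e\in J$ of minimal height. Note that $G$ permutes $J$, since $g^{-1}\otimes g\otimes b=b$ has only one summand for $b\in J$.

We show that $w\otimes e\in J$ for all words $w$, by induction on the length. As $G$ permutes $J$ and $\exc(e)=0$, this holds up to length one. For the induction step, let $v$ have positive length and assume $b=v\otimes e\in J$. It is enough to prove that $qv\otimes e\in J$ for all $q\in P$, again because $G$ permutes $J$. Write $v=\overline{p}v'$ with $p\in P$. By \eqref{EqStep},
\[p\otimes b=pv\otimes e+v'\otimes e,\qquad q\otimes b=qv\otimes e\quad\text{for } q\in P\setminus\{p\}.\]
All terms on the right are non-zero, so $v'\otimes e$ already uses up the excess permitted by $\exc(b)\leq 1$. Hence $qv\otimes e$ has a single summand for every $q\in P$, including $q=p$.

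By connectedness, the resulting map $W\rightarrow J$, $w\mapsto w\otimes e$, is onto. Suppose that $w\otimes e=e$. As $w^n\leq w^{\otimes n}$, we get $w^n\otimes e=e$ for all $n$. By cofiniteness $w$ has only finitely many distinct powers, so it is an element of $G$ of finite order, and $w=\Unit$. Thus $\langle e,e\rangle=\Unit$. Now $\langle w\otimes e,e\rangle=w$ for all $w\in W$, and the map is also one-to-one.
\end{proof}

\section{Strong torsion-freeness for free unitary quantum groups}

We describe a discrete quantum group $\Gam$ by its Hopf $^*$-algebra $\C[\Gam]$, which has a faithful invariant state $\varphi$. All corepresentations $\delta:V\rightarrow V\otimes\C[\Gam]$ are taken to be finite-dimensional. They are unitarizable, and the classes of the irreducible ones form the basis of a based ring $\Fus(\Gam)$ under the tensor product.

A \emph{coaction} is a corepresentation $\alpha:A\rightarrow A\otimes\C[\Gam]$ on a finite-dimensional C$^*$-algebra which is a unital $^*$-homomorphism. A non-zero unitary corepresentation $V$ yields the \emph{adjoint} coaction $\xi\eta^*\mapsto\delta(\xi)\delta(\eta)^*$ on $B(V)$, and $V$ is an equivariant Morita equivalence between $B(V)$ and the trivial coaction on $\C$.

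\begin{Def}[\cite{Mey08,ADC19}] One says that $\Gam$ is \emph{torsion-free} when each coaction is equivariantly Morita equivalent to the trivial coaction on some $\C^n$, and \emph{strongly torsion-free} when the based ring $\Fus(\Gam)$ is torsion-free.
\end{Def}

That the second property implies the first is \cite[Theorem 2.8]{ADC19}. For completeness we include a version of their argument, arranged so that no reduction to ergodic coactions is needed.

Given a coaction $(A,\alpha)$, an \emph{equivariant Hilbert module} \cite{BS89} is a corepresentation $\E$ which is also a right Hilbert $A$-module, with $\delta(\xi a)=\delta(\xi)\alpha(a)$ and $\langle\delta(\xi),\delta(\eta)\rangle=\alpha(\langle\xi,\eta\rangle_A)$. Write $\Mor^{\Gam}_A$ for the spaces of equivariant $A$-linear maps. We recall two standard facts; compare \cite{DCY13,Ost03}.

First, each equivariant Hilbert module is an orthogonal direct sum of irreducible ones. Indeed, if $\omega$ is a faithful state on $A$, then $\psi=(\omega\otimes\varphi)\alpha$ is a faithful invariant state. The scalar product $\psi(\langle\xi,\eta\rangle_A)$ makes $\E$ a unitary corepresentation, so adjoints of morphisms are again morphisms.

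Second, the space $\Lin_A(\E,\F)$ of all $A$-linear maps between equivariant Hilbert modules is a subcorepresentation of $\F\otimes\E^*$, its structure being characterized by
\begin{equation}\label{EqHom}\delta(T)\delta(\xi)=\delta(T\xi),\qquad T\in\Lin_A(\E,\F),\ \xi\in\E.\end{equation}
For a unitary corepresentation $V$, the tensor product $V\otimes\E$ is an equivariant Hilbert module, and the usual adjunctions restrict to isomorphisms
\begin{equation}\label{EqAdj}\Mor^{\Gam}_A(\E,\overline{V}\otimes\F)\cong\Mor^{\Gam}_A(V\otimes\E,\F)\cong\Mor^{\Gam}(V,\Lin_A(\E,\F)).\end{equation}

\begin{Prop}\label{PropCoact} If $\Fus(\Gam)$ is torsion-free, then every coaction $(A,\alpha)$ is isomorphic to a direct sum of adjoint coactions. In particular, $\Gam$ is torsion-free.
\end{Prop}

\begin{proof} Let $J$ consist of the isomorphism classes of irreducible equivariant Hilbert $A$-modules. The first isomorphism in \eqref{EqAdj} shows that $\Z_J$ is a based $\Fus(\Gam)$-module. The second shows that it is cofinite, as $\Lin_A(\E,\F)$ is finite-dimensional.

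Partition $J$ by the equivalence relation `$\F$ occurs in $V\otimes\E$ for some $V$'. Each class spans a connected cofinite module, which is standard by assumption. So there are $\E_i$ such that the $V\otimes\E_i$, with $V$ running over the classes of irreducible corepresentations, list $J$ without repetition. By \eqref{EqAdj}, we have $\Lin_A(\E_i,\E_i)=\C$, and $\Lin_A(\E_i,\E_j)=0$ for $i\neq j$.

The equivariant Hilbert module $A$ is then unitarily isomorphic to a finite sum $\bigoplus_i V_i\otimes\E_i$, for certain unitary corepresentations $V_i$. Therefore
\[A\cong\Lin_A(A,A)\cong\bigoplus_i B(V_i)\]
as C$^*$-algebras. The corepresentation determined by \eqref{EqHom} on the middle term corresponds to $\alpha$ on the left, and to the sum of the adjoint coactions on the right.
\end{proof}

For $Q\in GL_n(\C)$, the free unitary quantum group $A_u(Q)$ of \cite{VDW96} is generated by the entries of a matrix $u=(u_{ij})$, with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ and relations
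\[u^*u=uu^*=1,\qquad u^tQ\overline{u}Q^{-1}=Q\overline{u}Q^{-1}u^t=1,\]
where $\overline{u}=(u_{ij}^*)$. Its \emph{dual} is the discrete quantum group $\Gam$ for which $\C[\Gam]$ is the $^*$-algebra generated by the $u_{ij}$.

\begin{Cor}[Arano--De Commer]\label{CorMain} For all $n\geq 1$ and $Q\in GL_n(\C)$, the dual of $A_u(Q)$ is both strongly torsion-free and torsion-free.
\end{Cor}

\begin{proof} By \cite[Section 3]{Wan02}, we have $A_u(Q)\cong A_u(Q_1)*\cdots*A_u(Q_k)$ for certain positive matrices $Q_j$. If $Q_j$ has size one, then $A_u(Q_j)$ is the function algebra of the circle, and its fusion ring is the group ring of $\Z$. Otherwise its fusion ring is $A(2)$, by \cite[Th\'eor\`eme 1]{Ban97}. By \cite[Theorem 3.10]{Wan95}, the fusion ring of $A_u(Q)$ is the free product of these rings. According to Example \ref{ExaFree}, it is thus a word ring for which $G$ is a (possibly trivial) free group. Now apply Theorem \ref{TheoWord} and Proposition \ref{PropCoact}.
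\end{proof}

\begin{Rem} The same proof applies if we add, as further free factors, torsion-free discrete groups and discrete quantum groups with fusion ring $A(1)$, such as the dual of quantum $SU(2)$. The permanence theorems of \cite{ADC19} for free and Cartesian products of \emph{arbitrary} torsion-free discrete quantum groups are separate results, which we have neither used nor reproved.
\end{Rem}

\end{document}
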